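\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\er}{\varepsilon}
\newcommand{\za}{\zeta}
\newcommand{\dom}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\cd}{{\mathbb C}^d}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Holomorphic maps with prescribed growth]{Proper holomorphic maps with prescribed growth: the optimal target dimension}
\author{Claude}
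\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H35; Secondary 30D15, 30H99, 32A15, 32Q40}


\keywords{Radial weight, proper holomorphic map, tropical power series, essential weight, holomorphic embedding}

\begin{abstract}
Let $w$ be an unbounded radial weight on $\cd$ or on the unit ball of $\cd$. Abakumov and Doubtsov proved that $w$ is equivalent to the norm of a holomorphic map into some $\Cbb^n$ exactly when $w$ is equivalent to a log-tropical weight. We show that the least possible $n$ equals $d+1$ for every such $w$. In particular, two entire functions suffice in the plane. Without radial symmetry, an essential weight need not admit any finite $n$. For $d=1$, the optimal dimensions for immersions and for embeddings are $2$ and $3$, respectively. We also prove that a proper holomorphic embedding of the disk into $\Cbb^2$ can grow arbitrarily slowly, which answers a question of Globevnik.
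\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

Fix $d\ge 1$ and put $\dom=\{z\in\cd: |z|<R\}$, where $R\in\{1,+\infty\}$. Thus $\dom$ is either the unit ball $B_d$ or the whole space; the disk $B_1$ is denoted by $\Dbb$. By \textsl{a weight function} we mean a continuous, non-decreasing, unbounded function $w:[0,R)\to(0,+\infty)$. We identify it with \textsl{the radial weight} $w(z)=w(|z|)$ on $\dom$. Two positive functions $u$ and $v$ are \textsl{equivalent}, $u\asymp v$, if both $u/v$ and $v/u$ are bounded.

\subsection{The approximation problem}
This paper is concerned with the following quantity.

\begin{definition}
Let $n(w,\dom)$ be the least $n\in\Nbb$ for which there is a holomorphic map $f:\dom\to\Cbb^n$ with
\[
|f(z)|\asymp w(z),\quad z\in\dom.
\]
If there is no such $n$, we put $n(w,\dom)=\infty$.
\end{definition}

Every map $f$ as above is proper. The weights with $n(w,\dom)<\infty$ were described by E.~Abakumov and E.~Doubtsov in the following terms.

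\begin{definition}[see \cite{BBT98}]
A weight $w$ on $\dom$ is \textsl{essential} if it is equivalent to the associated weight
\[
\widetilde w(z)=\sup\{|g(z)|:\ g:\dom\to\Cbb \textrm{ is holomorphic},\ |g|\le w \textrm{ on } \dom\}.
\]
\end{definition}

\begin{definition}[see \cite{AD18}]
Put $\Phi_w(x)=\log w(e^x)$, $x<\log R$. A weight function $w$ is \textsl{log-tropical} if
\[
\Phi_w(x)=\sup_{j\in E}(b_j+jx),\quad x<\log R,
\]
for some $E\subset\Zbb_+$ and $b_j\in\Rbb$.
\end{definition}

\begin{theorem}[{\cite[Theorems~2, 5 and 8]{AD18}, \cite[Theorem~1.3 and Section~4.3]{AD15}}]\label{t_known}
For a radial weight $w$ on $\dom$, the following are equivalent:
\begin{itemize}
\item $n(w,\dom)<\infty$;
\item $w$ is essential;
\item $w$ is equivalent to a log-tropical weight function.
\end{itemize}
For $\dom=B_d$, these properties hold if and only if $w\asymp v$ for a weight function $v$ with convex $\Phi_v$.
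\end{theorem}

For such weights, it is shown in \cite{AD15} that $n(w,\Dbb)=2$. In the other cases, the constructions of \cite{AD15}, \cite{AD18} give
\[
n(w,\Cbb)\le 3,\qquad n(w,\cd)\le 3q(d),\qquad n(w,B_d)\le 2q(d)+1.
\]
Here $q(d)$ is the number of Aleksandrov--Ryll--Wojtaszczyk polynomials \cite{Al86}, \cite{RW83} used in each degree. These homogeneous polynomials have no common zeros on the sphere, so necessarily $q(d)\ge d$. The problem of finding the optimal number of functions for $B_d$, $d\ge2$, is posed in \cite{AD15}, in the remark following Theorem~1.3.

\subsection{The optimal dimension}
Our main result determines $n(w,\dom)$ for all radial weights and all $d$.

\begin{theorem}\label{t_main}
Let $\dom=\cd$ or $\dom=B_d$, $d\ge1$.
\begin{itemize}
\item[(i)] There is a constant $c(d)>0$ such that every log-tropical weight function $w$ admits a holomorphic map $f:\dom\to\Cbb^{d+1}$ with
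\[
c(d)\,w(z)\le|f(z)|\le w(z),\quad z\in\dom.
\]
\item[(ii)] If a weight function $w$ is equivalent to a log-tropical one, then $n(w,\dom)=d+1$. Otherwise, $n(w,\dom)=\infty$.
\end{itemize}
\end{theorem}

In \cite{AD15}, \cite{AD18}, neighboring terms of a lacunary series are placed in different coordinates, so that they cannot cancel. We place all terms in the same space $\Cbb^{d+1}$. The series is thinned until at most two terms matter on any sphere, and these two terms are made uniformly linearly independent. For the second step we adapt the quantitative transversality method of S.~Donaldson \cite{Do96}.

\subsection{Non-radial weights}
The definitions of $n(w,\dom)$ and $\widetilde w$ make sense for every positive continuous $w$. So one may ask whether every essential weight satisfies $n(w,\dom)\le d+1$. This is false already in the plane, and no larger dimension helps.

\begin{theorem}\label{t_nonrad}
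There is a continuous function $w:\Cbb\to(0,+\infty)$ such that $w(z)\to\infty$ as $z\to\infty$, $\widetilde w=w$, and $n(w,\Cbb)=\infty$.
\end{theorem}

\subsection{Immersions and embeddings}
Theorem~\ref{t_main} has the following consequence.

\begin{corollary}\label{c_emb}
Let $w$ be an essential radial weight on $\dom$. Then the relation $|f|\asymp w$ holds for a proper holomorphic immersion $f:\dom\to\Cbb^{2d}$, and also for a proper holomorphic embedding $f:\dom\to\Cbb^{2d+1}$.
\end{corollary}

For $\dom=\Cbb$, the targets $\Cbb^2$ and $\Cbb^3$ replace $\Cbb^3$ and $\Cbb^4$ from \cite[Corollaries~13 and 14]{AD18}. For $\dom=\Dbb$, the corollary is due to Abakumov and Doubtsov \cite{AD16}, who asked whether the embedding can always be taken into $\Cbb^2$ \cite[Remark~7]{AD18}. The next theorem gives a negative answer, both for the disk and for the plane.

\begin{theorem}\label{t_noemb}
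Let $\dom=\Dbb$ or $\dom=\Cbb$, and let $w$ be a radial weight on $\dom$. Suppose that $\Phi=\Phi_w$ is $\mathcal C^3$-smooth near $\log R$ and
\begin{equation}\label{e_reg}
\Phi''\to+\infty,\quad \Phi''=o\big((\Phi')^2\big),\quad \Phi'''=o\big((\Phi'')^{3/2}\big)\quad\textrm{as } x\to\log R.
\end{equation}
Then no holomorphic map $f:\dom\to\Cbb^2$ with $|f|\asymp w$ is injective.
\end{theorem}

\begin{example}
Let $\alpha>0$. The weights $\exp(|z|^\alpha)$ on $\Cbb$ and $\exp((1-|z|)^{-\alpha})$ on $\Dbb$ satisfy \eqref{e_reg}. They are essential by \cite[Theorem~3]{AD18} and Theorem~\ref{t_known}. Hence, for $d=1$, neither dimension in Corollary~\ref{c_emb} can be lowered.
\end{example}

Slowly growing weights behave differently. J.~Globevnik \cite{Gl02} constructed proper holomorphic embeddings $\Dbb\to\Cbb^2$ of arbitrarily fast growth and raised the question of arbitrarily slow growth; see also \cite{AD16}, \cite{AD18}. We answer it affirmatively, with a two-sided estimate.

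\begin{theorem}\label{t_slow}
\begin{itemize}
\item[(i)] Let $w$ be a weight function on $[0,1)$ such that
\begin{equation}\label{e_slow}
w(1-s^2)\le C_0\,w(1-s),\quad 0<s\le1,
\end{equation}
for a constant $C_0$. Then there is a proper holomorphic embedding $f:\Dbb\to\Cbb^2$ with $|f|\asymp w$.
\item[(ii)] For every weight function $v$ on $[0,1)$, there is a proper holomorphic embedding $f:\Dbb\to\Cbb^2$ with $|f|\le v$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether the dimensions in Corollary~\ref{c_emb} are optimal for $d\ge2$. Also, Theorems~\ref{t_noemb} and \ref{t_slow} do not cover all weights on $\Dbb$: for instance, neither applies to $(1-|z|)^{-\alpha}$.
\end{remark}

\subsection{Organization of the paper}
Sections~\ref{s_poly} and \ref{s_trop} contain the proof of Theorem~\ref{t_main}: the first supplies the building blocks, and the second assembles them. Theorem~\ref{t_nonrad} is proved in Section~\ref{s_nonrad}. Immersions and embeddings are treated in Section~\ref{s_emb}.

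\section{Proof of Theorem~\ref{t_main}: homogeneous polynomial maps}\label{s_poly}

\subsection{Setting}
Let $S$ be the unit sphere of $\cd$. Denote by $\PP_n$ the space of maps $P:\cd\to\Cbb^{d+1}$ whose components are homogeneous holomorphic polynomials of degree $n$, and put $\|P\|=\max_S|P|$. The aim of this section is the following assertion.

\begin{proposition}\label{p_chain}
There is $\delta=\delta(d)\in(0,1]$ with the following property. For every finite or infinite sequence of integers $0=n_0<n_1<\dots$, there are $P_k\in\PP_{n_k}$ such that $\delta\le|P_k|\le1$ on $S$ and
\begin{equation}\label{e_chain}
|\alpha P_k(\za)+\beta P_{k+1}(\za)|\ge\delta\max(|\alpha|,|\beta|),\quad \za\in S,\ \alpha,\beta\in\Cbb.
\end{equation}
\end{proposition}

For $d=1$, it suffices to take $(z^{n_k},0)$ for even $k$ and $(0,z^{n_k})$ for odd $k$. For general $d$, we follow Donaldson's scheme \cite{Do96}: a local perturbation with a logarithmic loss is applied successively on finitely many well-separated families of small balls. Its vector-valued version is due to D.~Auroux \cite{Au97}; see also \cite{SD05} for pairs of polynomials in two variables. We need estimates that are uniform with respect to a previously chosen map of another degree, so we give a complete argument.

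\subsection{Auxiliary lemmas}
Put $U=\{(x,\mu)\in\Cbb^{d-1}\times\Cbb:\ |x|<1,\ |\mu|<1\}$.

\begin{lemma}\label{l_local}
For every $M\ge1$, there is $\tau_0=\tau_0(d,M)\in(0,1/3)$ with the following property. If $G:2U\to\Cbb^{d+1}$ is holomorphic, $|G|\le M$ and $0<\tau\le\tau_0$, then there is $v\in\Cbb^{d+1}$ such that $|v|\le\tau$ and
\[
|G+v|\ge\tau\big(\log(1/\tau)\big)^{-d-1}\quad\textrm{on } U.
\]
\end{lemma}

\begin{proof}
Let $s=\lceil\log_2(M/\tau^2)\rceil$, and let $G_s$ be the Taylor polynomial of $G$ of degree $s$. By the Cauchy inequalities, the $j$-th homogeneous term of $G$ is bounded by $2^{-j}M$ on $U$. Hence $|G-G_s|\le\tau^2$ on $U$.

Put $D=(d+1)s^d$. Then
\[
\binom{Ds+d}{d}\le s^d\binom{D+d}{d}<\frac{D+d+1}{d+1}\binom{D+d}{d}=\binom{D+d+1}{d+1}.
\]
The right-hand side is the dimension of the space of polynomials $H$ of degree at most $D$ on $\Cbb^{d+1}$. The left-hand side is the dimension of a space containing all the compositions $H\circ(-G_s)$. So $H\circ(-G_s)\equiv0$ for some $H\not\equiv0$ with $\deg H\le D$.

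Normalize $H$ and choose $v$ so that $|v|\le\tau$ and $|H(v)|=\max_{|y|\le\tau}|H(y)|=1$. The maximum principle, applied on complex lines through the origin, gives $|H(y)|\le(|y|/\tau)^D$ for $|y|\ge\tau$. Thus $|H|<e$ in the ball $\{|y-v|<\tau/D\}$. By the Schwarz--Pick lemma on complex lines through $v$, the polynomial $H$ has no zeros with $|y-v|<\tau/(eD)$. Therefore,
\[
|G+v|\ge|G_s+v|-\tau^2\ge\frac{\tau}{eD}-\tau^2\quad\textrm{on } U.
\]
Since $D\le C(d,M)(\log(1/\tau))^d$, the required estimate holds for small $\tau$.
\end{proof}

In the next two lemmas, we fix $\er\in(0,1)$, integers $0\le m<n$, and a map $Q\in\PP_m$ such that
\[
\er\le|Q|\le1\quad\textrm{on } S.
\]
For $P\in\PP_n$ and $\za\in S$, let
\[
\Lambda_P(\za)=\min_{\lambda\in\Cbb}|P(\za)+\lambda Q(\za)|.
\]
This is the distance from $P(\za)$ to the line $\Cbb Q(\za)$, so it is a $1$-Lipschitz function of $P(\za)$. Also, put
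\[
r=\frac1{2\sqrt n},\qquad \rho(\za,\xi)=\sqrt{1-|\langle\za,\xi\rangle|^2},\quad\za,\xi\in S.
\]
The function $\rho$ satisfies the triangle inequality, being the norm of the difference of the orthogonal projections onto $\Cbb\za$ and $\Cbb\xi$.

\begin{lemma}\label{l_peak}
There is $\tau_1=\tau_1(d,\er)\in(0,1/3)$ with the following property. Let $P\in\PP_n$, $\|P\|\le2$, $\xi\in S$ and $0<\tau\le\tau_1$. Then there is $v\in\Cbb^{d+1}$, $|v|\le\tau$, such that the map $P^*(z)=P(z)+\langle z,\xi\rangle^n v$ satisfies
\[
\Lambda_{P^*}(\za)\ge\frac\tau2\big(\log(1/\tau)\big)^{-d-1}\quad\textrm{whenever } \rho(\za,\xi)\le r.
\]
\end{lemma}

\begin{proof}
Identify $\xi^\perp$ with $\Cbb^{d-1}$ and put $z(x)=\xi+x/\sqrt n$ for $x\in\xi^\perp$. Then
\[
1\le|z(x)|^m\le|z(x)|^n\le e^{|x|^2/2}.
\]
Hence the map
\[
G(x,\mu)=P(z(x))+6\er^{-1}\mu\,Q(z(x))
\]
is bounded on $2U$ by $M=e^2(2+12/\er)$. Let $\tau_1=\tau_0(d,M)$, and let $v$ be given by Lemma~\ref{l_local}. If $|x|<1$ and $|\mu|\ge1$, then $|G(x,\mu)+v|\ge6-2e^{1/2}-1>1$. Since $P^*(z(x))=P(z(x))+v$, we obtain
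\begin{equation}\label{e_chart}
|P^*(z(x))+\lambda Q(z(x))|\ge\tau\big(\log(1/\tau)\big)^{-d-1},\quad |x|<1,\ \lambda\in\Cbb.
\end{equation}

Now let $\rho(\za,\xi)\le r$ and $c=\langle\za,\xi\rangle$. Then $|c|\ge\sqrt3/2$ and $\za=c\,z(x)$, where $|x|=\sqrt n\,\rho(\za,\xi)/|c|<1$. Moreover, $|c|^n=|z(x)|^{-n}>1/2$. So the lemma follows from \eqref{e_chart} by homogeneity.
\end{proof}

\begin{lemma}\label{l_global}
There is $\eta=\eta(d,\er)\in(0,1)$ with the following property. For every $P^0\in\PP_n$ with $\|P^0\|\le1$, there is $P\in\PP_n$ such that $\|P-P^0\|\le\er$ and $\Lambda_P\ge\eta$ on $S$.
\end{lemma}

\begin{proof}
Let $\Xi\subset S$ be a maximal set whose points are at mutual $\rho$-distances at least $r$. For $d\ge2$, a $\rho$-ball of radius $t\le1$ has normalized surface measure $t^{2d-2}$; for $d=1$, the set $\Xi$ is a single point. Comparing measures, we get
\begin{equation}\label{e_count}
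\#\{\xi\in\Xi:\ \rho(\za,\xi)\le Lr\}\le(2L+1)^{2d-2},\quad\za\in S,\ L\in\Nbb.
\end{equation}
Next, $|\langle\za,\xi\rangle|^n\le\exp(-\rho^2(\za,\xi)/(8r^2))$. So there is $K=K(d)$ such that
\begin{equation}\label{e_tail}
\sum_{\xi\in\Xi,\ \rho(\za,\xi)\ge(L-1)r}|\langle\za,\xi\rangle|^n
\le\sum_{k\ge L}(2k+1)^{2d-2}e^{-(k-1)^2/8}\le Ke^{-L}
\end{equation}
for all $\za\in S$ and $L\in\Nbb$. In particular, the sum over all of $\Xi$ is at most $K$.

Put $J=(2L+1)^{2d-2}$ and $\theta=\frac12(JL)^{-d-1}$. Since $1/\theta$ is a polynomial in $L$, we may fix $L=L(d,\er)$ so large that
\[
e^{-L}\le\tau_1,\qquad 2Ke^{-L}\le\er,\qquad 4Ke^{-L}\le\theta.
\]
By \eqref{e_count}, a greedy coloring splits $\Xi$ into classes $\Xi_1,\dots,\Xi_J$, possibly empty, such that distinct points of one class are at distance greater than $Lr$.

We define $P^1,\dots,P^J$ by induction. For each $\xi\in\Xi_j$, apply Lemma~\ref{l_peak} to $P^{j-1}$, $\xi$ and $\tau=e^{-jL}$, and call the resulting vector $v_\xi$. Put
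\[
P^j(z)=P^{j-1}(z)+\sum_{\xi\in\Xi_j}\langle z,\xi\rangle^n v_\xi.
\]
Then $\|P^j-P^{j-1}\|\le Ke^{-jL}$, and so $\|P^j-P^0\|\le2Ke^{-L}\le\er$. In particular, $\|P^j\|\le2$, and the induction proceeds. Let $P=P^J$.

Given $\za\in S$, choose $j$ and $\xi\in\Xi_j$ with $\rho(\za,\xi)\le r$. Lemma~\ref{l_peak} gives $\Lambda_{P^*}(\za)\ge\theta e^{-jL}$ for $P^*=P^{j-1}+\langle\cdot,\xi\rangle^n v_\xi$. By \eqref{e_tail}, the other points of $\Xi_j$ contribute at most $Ke^{-L}e^{-jL}$ to $|P(\za)-P^*(\za)|$. The later classes contribute at most $2Ke^{-(j+1)L}$. Hence
\[
\Lambda_P(\za)\ge(\theta-3Ke^{-L})e^{-jL}\ge\frac\theta4e^{-JL}.
\]
The right-hand side depends only on $d$ and $\er$, and we take it as $\eta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p_chain}}
First, apply Lemma~\ref{l_global} with $1/2$ in the role of $\er$, with $P^0=0$, and with $Q$ equal to a constant unit vector. For every $n\ge1$, we get $W_n\in\PP_n$ such that
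\[
\eta(d,1/2)\le|W_n|\le1/2\quad\textrm{on } S.
\]
From now on, let $\er=\eta(d,1/2)/2$ and $\eta=\eta(d,\er)$.

Let $P_0$ be a constant unit vector. Suppose that $P_k$ is chosen and $\er\le|P_k|\le1$ on $S$. Lemma~\ref{l_global} with $Q=P_k$ and $P^0=W_{n_{k+1}}$ provides $P_{k+1}$. Since $\|P_{k+1}-W_{n_{k+1}}\|\le\er$, we again have $\er\le|P_{k+1}|\le1$ on $S$. Thus the same constants serve at every step.

Let $X$ denote the left-hand side of \eqref{e_chain}. By construction, $X\ge\eta|\beta|$. Also, $\er|\alpha|\le X+|\beta|\le2X/\eta$. So the proposition holds with $\delta=\er\eta/2$. \qed

\section{Proof of Theorem~\ref{t_main}: a series with two leading terms}\label{s_trop}

\subsection{Setting}
Let $w$ be log-tropical, let $T(x)=\Phi_w(x)=\sup_{j\in E}(b_j+jx)$, and fix $h\ge\log2$. If $x\le x'<x''<\log R$, then
\[
b_j+jx\le T(x'')-j(x''-x'),\qquad T(x)\ge\log w(0).
\]
So only finitely many of the lines $b_j+jx$ come within $h$ of $T$ somewhere on $(-\infty,x']$. In particular, $T$ has finitely many linear pieces on $(-\infty,x']$. The first piece is constant, because $T$ is bounded below.

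Let $\mathcal L$ be the set of those lines $b_j+jx$ which coincide with $T$ on a non-degenerate interval. For $\ell\in\mathcal L$, the set
\[
I(\ell)=\{x<\log R:\ T(x)-\ell(x)\le h\}
\]
is an interval, by convexity.

\subsection{Construction of the series}\label{ss_thin}
There are two steps. The first is a variant of the selections in \cite{AD15}, \cite{AD18}. The second ensures that each surviving line exceeds its neighbors by $h$ at some point.

\textsl{Step 1.} Let $\ell_0$ be the constant line in $\mathcal L$. Given $\ell_k$, put $r_k=\sup I(\ell_k)$. If $r_k=\log R$, we stop. Otherwise, let $\ell_{k+1}$ have the largest slope among the finitely many $\ell\in\mathcal L$ with $r_k\in I(\ell)$.

The slope of $T$ immediately to the right of $r_k$ is greater than that of $\ell_k$, by the definition of $r_k$. It is at most that of $\ell_{k+1}$, by the choice of $\ell_{k+1}$. Hence the slopes of the $\ell_k$ increase strictly, and $r_{k+1}>r_k$. If the process is infinite, then $r_k\to\log R$ by the finiteness property above. In either case, the intervals $I(\ell_k)$ cover $(-\infty,\log R)$. The interval $I(\ell_{k+2})$ contains $r_{k+1}$ but not $r_k$, by the maximality of the slope of $\ell_{k+1}$. So it lies to the right of $r_k$, and
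\begin{equation}\label{e_disj}
I(\ell_k)\cap I(\ell_{k+2})=\varnothing.
\end{equation}

\textsl{Step 2.} Here and below, lines with non-existent indices are ignored. Keep all $\ell_k$ with even $k$. For odd $k$, replace $\ell_k$ by $\ell_k-h$ if
\begin{equation}\label{e_odd}
\ell_k(y)\ge\max\{\ell_{k-1}(y),\ell_{k+1}(y)\}+2h\quad\textrm{for some } y<\log R,
\end{equation}
and discard $\ell_k$ otherwise. List the resulting lines as
\[
\lambda_k(x)=\log a_k+n_kx,\qquad 0=n_0<n_1<\dots.
\]
At every point, a discarded line exceeds the larger of its two even neighbors by less than $2h$. Therefore,
\begin{equation}\label{e_env}
T-3h\le\sup_k\lambda_k\le T.
\end{equation}
Moreover, for each $k$ there is $y_k<\log R$ such that
\begin{equation}\label{e_margin}
\lambda_k(y_k)\ge\max\{\lambda_{k-1}(y_k),\lambda_{k+1}(y_k)\}+h.
\end{equation}
Indeed, if $\lambda_k=\ell_j-h$ with $j$ odd, use the point from \eqref{e_odd}. If $\lambda_k=\ell_j$ with $j$ even, choose $y_k$ with $\ell_j(y_k)=T(y_k)$. The neighbors of $\lambda_k$ are then among $\ell_{j\pm1}-h$ and $\ell_{j\pm2}$. By \eqref{e_disj}, all these lines are at most $T-h$ at $y_k$.

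The function $\lambda_{k+1}-\lambda_k$ is increasing, so \eqref{e_margin} implies $y_k<y_{k+1}$. If the sequence is infinite, then $y_k\to\log R$, because the point chosen for an even line $\ell_j$, $j\ge2$, lies to the right of $r_{j-2}$.

\subsection{An auxiliary lemma}
Put $m_k(t)=a_kt^{n_k}$. If there is a last index $k$, put $m_{k+1}=0$.

\begin{lemma}\label{l_two}
For every $t\in(0,R)$, there is $k$ such that $\mu=\max\{m_k(t),m_{k+1}(t)\}$ satisfies
\[
e^{-3h}w(t)\le\mu\le w(t),\qquad\sum_{j\ne k,\,k+1}m_j(t)\le4e^{-h}\mu.
\]
\end{lemma}

\begin{proof}
Let $x=\log t$. Let $k$ be the largest index with $y_k\le x$, or $k=0$ if there is none. For $j\ge k+1$ we have $x\le y_j$, so \eqref{e_margin} gives $\lambda_{j+1}(x)\le\lambda_j(x)-h$. For $1\le j\le k$ we have $x\ge y_j$, so $\lambda_{j-1}(x)\le\lambda_j(x)-h$. Thus $\mu=\max_jm_j(t)$, and the first assertion follows from \eqref{e_env}. The sum in question is at most $2\mu\sum_{i\ge1}e^{-ih}\le4e^{-h}\mu$.
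\end{proof}

\subsection{End of the proof of Theorem~\ref{t_main}}
(i) Take $\delta$ from Proposition~\ref{p_chain}, and carry out the construction of subsection~\ref{ss_thin} with $e^{-h}=\delta/8$. Let $P_k\in\PP_{n_k}$ be the maps provided by the proposition, and put
\[
g(z)=\sum_k a_kP_k(z).
\]
For $|z|\le t<R$ we have $|a_kP_k(z)|\le m_k(t)$. So, by Lemma~\ref{l_two}, the series defines a holomorphic map $g:\dom\to\Cbb^{d+1}$.

Let $z=t\za$, where $0<t<R$ and $\za\in S$. Then $g(z)=\sum_jm_j(t)P_j(\za)$. Take $k$ and $\mu$ from Lemma~\ref{l_two}. By Proposition~\ref{p_chain}, the sum of the terms with $j=k,k+1$ has norm between $\delta\mu$ and $2\mu$. The sum of the remaining terms has norm at most $\delta\mu/2$. Hence
\[
\frac\delta2\Big(\frac\delta8\Big)^3w(z)\le|g(z)|\le3w(z).
\]
By continuity, this also holds for $z=0$. So $f=g/3$ is as required.

(ii) In view of part (i) and Theorem~\ref{t_known}, it remains to show that $n(w,\dom)>d$ for every weight function $w$. Otherwise, adding zero components if necessary, we get a holomorphic map $f:\dom\to\cd$ with $|f|\asymp w$. This map is proper and omits the origin. However, a proper holomorphic map between domains in $\cd$ is surjective (see \cite[Section~15.1]{Ru80}). This contradiction completes the proof. \qed

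\section{Non-radial weights}\label{s_nonrad}

\begin{proof}[Proof of Theorem~\ref{t_nonrad}]
Let $\sinc z=\sin(\pi z)/(\pi z)$ and $a_j=(1+|j|)^{-3/4}$, $j\in\Zbb$. Put
\[
v(z)=\sum_{j\in\Zbb}a_j|\sinc(z-j)|,\qquad w(z)=(1+|z|)\,v(z).
\]
Since $|\sinc(x+iy)|\le Ce^{\pi|y|}/(1+|x|)$, the series converges locally uniformly, and
\begin{equation}\label{e_v}
v(x+iy)\le Ce^{\pi|y|}(1+|x|)^{-3/4}\log(2+|x|).
\end{equation}
Also, $|\sinc z|\ge2/\pi$ for $|\RRe z|\le1/2$. Keeping only the term with $j$ nearest to $\RRe z$, we get $w(z)\ge c(1+|z|)^{1/4}$.

For unimodular constants $\gamma$ and $\gamma_j$, the entire function
\[
(1+\gamma z)\sum_{j\in\Zbb}\gamma_ja_j\sinc(z-j)
\]
has modulus at most $w$. A suitable choice of the constants gives equality at any prescribed point. So $\widetilde w=w$.

Now let $f$ be an entire function with $|f|\le w$, and put $g(z)=(f(z)-f(0)\sinc z)/z$. We have $|f(0)|\le1$ and $|\sinc|\le v$, so $|g(z)|\le3v(z)$ for $|z|\ge1$. By \eqref{e_v}, $g$ has exponential type at most $\pi$ and belongs to $L^2(\Rbb)$. The sampling theorem gives the orthonormal expansion
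\[
g(x)=\sum_{j\in\Zbb}g(j)\sinc(x-j),\qquad\textrm{where } |g(j)|\le Cv(j)=Ca_j.
\]
Let $N$ be large. The sum over $|j|<N/2$ is $O(N^{-3/4})$ on $[N,2N]$. The squared $L^2(\Rbb)$-norm of the remaining sum is at most $C\sum_{|j|\ge N/2}a_j^2=O(N^{-1/2})$. Hence $\int_N^{2N}|g|^2\,dx=O(N^{-1/2})$, and
\begin{equation}\label{e_L2}
\int_N^{2N}|f(x)|^2\,dx=O(N^{3/2}).
\end{equation}
On the other hand, for $x\in[N,2N]$, the terms with $1\le j-x\le N$ show that $v(x)\ge cN^{-3/4}|\sin\pi x|\log N$. Therefore,
\[
\int_N^{2N}w^2(x)\,dx\ge cN^{3/2}\log^2N.
\]
By \eqref{e_L2}, the relation $|f_1|^2+\dots+|f_n|^2\asymp w^2$ cannot hold for entire functions $f_1,\dots,f_n$.
\end{proof}

\section{Proper holomorphic immersions and embeddings}\label{s_emb}

\subsection{Proof of Corollary~\ref{c_emb}}
By Theorems~\ref{t_known} and \ref{t_main}, there is a holomorphic map $g:\dom\to\Cbb^{d+1}$ with $|g|\asymp w$. A log-tropical weight function is unbounded, so it dominates a monomial of positive degree. Hence $|z|\le Cw(z)$ on $\dom$, and $z\mapsto(g(z),z)$ is the required embedding.

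To obtain an immersion, regard $g$ as a map into $\Cbb^{2d}$. The $2d\times d$ matrices of rank less than $d$ form an algebraic set $\Sigma$ of codimension $d+1$. So the set
\[
\{X-g'(z):\ X\in\Sigma,\ z\in\dom\}
\]
has measure zero in the space of matrices. For a matrix $A$ outside this set, $f(z)=g(z)+Az$ is an immersion. If $A$ is small enough, then $|f|\asymp w$. \qed

\subsection{Proof of Theorem~\ref{t_noemb}}
Let $f:\dom\to\Cbb^2$ be holomorphic with $|f|\asymp w$. We rescale $f$, show that the ratio of the components of the limit map has a critical point, and use that point to find double points of $f$.

\subsubsection{Rescaling}
Put $s(x)=(2/\Phi''(x))^{1/2}$. By \eqref{e_reg}, we have $s\to0$, $s'\to0$ and $s\Phi'\to+\infty$ as $x\to\log R$. For $R=1$, it follows that $s(x)=o(|x|)$. In both cases, $s(x+s(x)u)/s(x)\to1$ locally uniformly in $u\in\Rbb$.

Choose $x_j\to\log R$, and put $s_j=s(x_j)$, $A_j=s_j\Phi'(x_j)$. By Taylor's formula,
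\[
\Phi(x_j+s_ju)-\Phi(x_j)-A_ju\to u^2
\]
locally uniformly on $\Rbb$. On any compact subset of $\Cbb$, the maps
\[
g_j(u)=(p_j(u),q_j(u))=e^{-\Phi(x_j)-A_ju}f(e^{x_j+s_ju})
\]
are therefore defined and uniformly bounded for large $j$. Passing to a subsequence, we may assume that they converge to an entire map $g=(p,q)$, and
\begin{equation}\label{e_limit}
|g(u)|\asymp e^{(\RRe u)^2},\quad u\in\Cbb.
\end{equation}

\subsubsection{The Wronskian has a zero}
Put $W=pq'-qp'$, so that $\Delta\log|g|=2|W|^2|g|^{-4}$. Fix a smooth function $\chi\not\equiv0$ supported in $\Dbb$, with $0\le\chi\le1$. The function $\log|g(u)|-(\RRe u)^2$ is bounded, so integration by parts gives
\begin{equation}\label{e_area}
\int_\Cbb\chi(u/r)\frac{|W(u)|^2}{|g(u)|^4}\,dm(u)=r^2\int_\Cbb\chi\,dm+O(1),\quad r\to\infty,
\end{equation}
where $m$ is the area measure. In particular, $W\not\equiv0$.

Fix $u'\in\Cbb$ and let $a=\RRe u'$. By \eqref{e_limit}, the map $e^{-a^2-2a(u-u')}g(u)$ is bounded for $|u-u'|\le1$, uniformly in $u'$. Its Wronskian at $u'$ equals $e^{-2a^2}W(u')$. So the Cauchy inequalities give
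\[
|W(u)|\le Ce^{2(\RRe u)^2},\quad u\in\Cbb.
\]

Suppose that $W$ has no zeros. By Hadamard's factorization theorem, $H(u)=\log|W(u)|-2(\RRe u)^2$ is a real polynomial of degree at most $2$ on $\Rbb^2$. It is bounded above, and $\Delta H=-4$. Hence $H\le C-l^2$ for a non-constant real affine function $l$. Since $|W|^2|g|^{-4}\asymp e^{2H}$, the left-hand side of \eqref{e_area} is $O(r)$, a contradiction. Thus $W(u_0)=0$ for some $u_0\in\Cbb$.

\subsubsection{Double points}
Interchanging the coordinates if necessary, assume that $p\ne0$ on a closed disk centered at $u_0$. All points below lie inside this disk. The function $\varphi=q/p$ is non-constant, and $\varphi'(u_0)=0$. So $\varphi=\varphi(u_0)+\kappa^\nu$, where $\nu\ge2$ and $\kappa$ is a local coordinate vanishing at $u_0$. Put $\sigma=\kappa^{-1}(e^{2\pi i/\nu}\kappa)$. Then $\varphi\circ\sigma=\varphi$, $\sigma(u_0)=u_0$ and $\sigma'(u_0)\ne1$. The function $\sigma(u)-u$ is open, so there is $u_1$ close to $u_0$ with
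\[
\sigma(u_1)-u_1=i\beta,\quad\beta>0,\qquad\varphi'(\sigma(u_1))\ne0.
\]

The functions $\varphi_j=q_j/p_j$ converge to $\varphi$. For large $j$, they are invertible in a fixed neighborhood of $\sigma(u_1)$, and their inverses converge. Hence, on a small disk $V$ centered at $u_1$, there are holomorphic functions $\sigma_j\to\sigma$ with $\varphi_j\circ\sigma_j=\varphi_j$. This means that $g_j\circ\sigma_j=e^{\psi_j}g_j$, where the functions $\psi_j=(\log p_j)\circ\sigma_j-\log p_j$ are holomorphic and uniformly bounded on $V$. In terms of $f$,
\begin{equation}\label{e_prop}
f(e^{x_j+s_j\sigma_j(u)})=e^{A_j(\sigma_j(u)-u)+\psi_j(u)}f(e^{x_j+s_ju}),\quad u\in V.
\end{equation}

Since $A_j\to\infty$, there are integers $k_j$ with $2\pi k_j/A_j\to\beta$. The functions
\[
\sigma_j(u)-u+\frac{\psi_j(u)-2\pi ik_j}{A_j}
\]
converge on $V$ to $\sigma(u)-u-i\beta$, which is non-constant and vanishes at $u_1$. By Hurwitz's theorem, they have zeros $u_j^*\to u_1$. By \eqref{e_prop}, the map $f$ takes the same value at $e^{x_j+s_ju_j^*}$ and at $e^{x_j+s_j\sigma_j(u_j^*)}$. These points are distinct for large $j$, because $0<s_j|\sigma_j(u_j^*)-u_j^*|<2\pi$. So $f$ is not injective. \qed

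\subsection{Proof of Theorem~\ref{t_slow}}
The disk will be a component of the intersection of a complex line with a basin of attraction. This idea goes back to K.~Kasahara and T.~Nishino (see \cite{St72}). Shears of rapidly increasing degrees were used to construct Fatou--Bieberbach domains in \cite{St97}, \cite{Gl98}. The additional ingredient here is Lemma~\ref{l_time}, which controls the growth in the conformal parameter.

\subsubsection{Choice of parameters}
Assume \eqref{e_slow} and put $\omega(N)=w(1-1/N)$, $N\ge1$. Then $\omega(N^2)\le C_0\omega(N)$. Fix $A>\max(10,C_0^2)$ and an integer $N_0\ge20$ such that
\begin{equation}\label{e_N0}
A\sum_{N\ge N_0}N(4/5)^{N-1}\le1/2.
\end{equation}
For $k\ge1$, let $N_k$ be the least integer with $\omega(N_k)\ge A^k\omega(N_0)$. Since $N_k\le(N_k-1)^2$, we have
\begin{equation}\label{e_Nk}
A^k\omega(N_0)\le\omega(N_k)\le C_0A^k\omega(N_0),\quad k\ge0.
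\end{equation}
It follows that $\omega(N_k^2)<A^{k+1}\omega(N_0)$, and so $N_{k+1}>N_k^2$ for $k\ge0$.

Define polynomials in $\za\in\Cbb$ by
\[
y_0=0,\qquad y_1=\za,\qquad y_{k+1}=y_k^{N_k}+A^{-2}y_{k-1}.
\]
All of them vanish at the origin. Put $G_k=\{\za:|y_k(\za)|<4/5\}$, $k\ge1$, and $G=\bigcup_kG_k$.

If $|y_k|>2$ and $|y_k|\ge|y_{k-1}|$ at some point, then $|y_{k+1}|\ge|y_k|$ there. Starting from the first index with $|y_k|>2$, we see that all later terms also exceed $2$ in modulus. In other words,
\begin{equation}\label{e_back}
|y_k(\za)|\le2\ \Longrightarrow\ |y_j(\za)|\le2\ \textrm{ for all } j\le k.
\end{equation}
Since $2A^{-2}<1/50$, we deduce that
\begin{equation}\label{e_trap}
|y_k(\za)|^{N_k}<3/4\ \Longrightarrow\ \za\in G_{k+1};\qquad \za\in G_k\ \Longrightarrow\ |y_{k+1}(\za)|\le1/2.
\end{equation}
Thus the sets $G_k$ increase. By \eqref{e_back}, on $G$ we have $|y_k|\le2$ for all $k$, and hence $|y_k|^{N_k}\le3$. In particular, $G$ is bounded. A Jordan curve in $G$ lies in some $G_k$, and so does its interior, by the maximum principle. Therefore, the component $\Omega$ of $G$ containing $0$ is simply connected. Let $\phi:\Dbb\to\Omega$ be a Riemann map with $\phi(0)=0$.

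For $\za\in G$, let $k(\za)$ be the least $k$ with $\za\in G_k$.

\subsubsection{Auxiliary lemmas}
\begin{lemma}\label{l_F}
There is an injective holomorphic immersion $F:G\to\Cbb^2$ such that $1+|F(\za)|\asymp A^{k(\za)}$ on $G$.
\end{lemma}

\begin{proof}
Put $X_k=A^ky_k$, so that $X_{k+1}=X_{k-1}+A^{k+1}(A^{-k}X_k)^{N_k}$. Let $F_k=(X_{k-1},X_k)$ for odd $k$, and $F_k=(X_k,X_{k-1})$ for even $k$. Then $F_1(\za)=(0,A\za)$, and $F_{k+1}$ is the composition of $F_k$ with a shear of $\Cbb^2$. So each $F_k$ is an injective immersion.

For $\za,\za'\in G_j$, we have
\[
|(F_{j+1}-F_j)(\za)-(F_{j+1}-F_j)(\za')|\le\gamma_j|F_j(\za)-F_j(\za')|,
\]
where $\gamma_j=AN_j(4/5)^{N_j-1}$. By \eqref{e_N0}, $\sum_j\gamma_j\le1/2$. Since $F_j(0)=0$, the maps $F_j$ converge uniformly on each $G_k$ to a map $F$, and
\[
\tfrac12|F_k(\za)-F_k(\za')|\le|F(\za)-F(\za')|\le2|F_k(\za)-F_k(\za')|,\quad\za,\za'\in G_k.
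\]
Hence $F$ is an injective immersion, and $|F_k|/2\le|F|\le2|F_k|$ on $G_k$.

Finally, let $k=k(\za)$. Then $|F_k(\za)|\le A^k(4/5+2/A)\le A^k$. If $k\ge2$, then also $|F_k(\za)|\ge|X_{k-1}(\za)|\ge\frac45A^{k-1}$.
\end{proof}

\begin{lemma}\label{l_time}
Let $z\in\Dbb$ and $k=k(\phi(z))$. Then $1-|z|\ge N_k^{-B}$ for an absolute constant $B$. If $k\ge3$, then $1-|z|<1/N_{k-3}$.
\end{lemma}

\begin{proof}
We begin with the second assertion. By the Schwarz lemma, $|y_j(\phi(z))|^{N_j}\le3|z|^{N_j}$ for $j\ge1$. If $|z|\le1-1/N_{j-1}$, then the right-hand side is at most $3e^{-N_{j-1}}<3/4$, and $\phi(z)\in G_{j+1}$ by \eqref{e_trap}. For $j=k-2$, this is impossible.

To prove the first assertion, we show by induction on $j\ge1$ that
\begin{equation}\label{e_crit}
1/4<|y_j(\za)|\le2\ \Longrightarrow\ y_j'(\za)\ne0\ \textrm{ and }\ |y_j'(\za)|\ge|y_{j-1}'(\za)|.
\end{equation}
This is clear for $j=1$. Suppose that $1/4<|y_{j+1}(\za)|\le2$. By \eqref{e_back}, $|y_j(\za)|\le2$ and $|y_j(\za)|^{N_j}>1/4-1/50>1/5$. So the induction hypothesis applies, and
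\[
|y_{j+1}'(\za)|\ge(N_j/10-A^{-2})|y_j'(\za)|\ge|y_j'(\za)|>0.
\]

By \eqref{e_crit}, the polynomial $y_j$ is an unbranched covering over the annulus
\[
\mathcal A_j=\{y\in\Cbb:\ 1/4<|y|<(3/4)^{1/N_j}\}.
\]
By \eqref{e_trap}, $y_j^{-1}(\mathcal A_j)\subset G$. We claim that every $\za\in\Omega$ with $|y_{j+1}(\za)|\le1/2$ lies within hyperbolic distance $C\log N_j$, in $\Omega$, of a point $\za'\in\Omega$ with $|y_j(\za')|\le1/2$. Here $C$ is absolute.

Indeed, we may assume that $|y_j(\za)|>1/2$. We also have $|y_j(\za)|^{N_j}\le0.52$. Join $y_j(\za)$ to the circle $\{|y|=1/2\}$ by a radial segment. The hyperbolic density of $\mathcal A_j$ is at most $2/\operatorname{dist}(y,\partial\mathcal A_j)$, and
\[
(3/4)^{1/N_j}-(0.52)^{1/N_j}\ge\frac1{5N_j}.
\]
So the segment has hyperbolic length at most $C\log N_j$ in $\mathcal A_j$. Lift it to a path starting at $\za$. The lift has the same hyperbolic length in the corresponding component of $y_j^{-1}(\mathcal A_j)$. That component is contained in $\Omega$, so the length in $\Omega$ is no greater. The claim follows.

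By \eqref{e_trap}, $|y_{k+1}(\phi(z))|\le1/2$. Starting at $\phi(z)$, apply the claim for $j=k,k-1,\dots,1$. We arrive at a point of the disk $\{|\za|\le1/2\}$. Its hyperbolic distance to $0$ is bounded by an absolute constant, because $\{|\za|<4/5\}\subset\Omega$. Since $N_{j+1}>N_j^2$, we conclude that
\[
\log\frac{1+|z|}{1-|z|}\le C+C\sum_{j=1}^k\log N_j\le B\log N_k.\qedhere
\]
\end{proof}

\subsubsection{End of the proof}
(i) Iterating the inequality $\omega(N^2)\le C_0\omega(N)$, we get $\omega(N_k^B)\le C\omega(N_k)$. So Lemma~\ref{l_time} and \eqref{e_Nk} give $w(z)\asymp A^{k(\phi(z))}$ on $\Dbb$. By Lemma~\ref{l_F}, $1+|F\circ\phi|\asymp w$. Hence $F\circ\phi$ is a proper holomorphic embedding. Its image is a closed proper subset of $\Cbb^2$. For a point $a$ outside this image, the embedding $f=F\circ\phi-a$ satisfies $|f|\asymp1+|F\circ\phi|\asymp w$.

(ii) Let $\lambda(t)=\log\frac e{1-t}$ and
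\[
w(t)=\inf_{0\le s<1}v(s)\max\{1,\lambda(t)/\lambda(s)\},\quad0\le t<1.
\]
Then $v(0)\le w\le v$, and $w(t)\le w(t')\le w(t)\lambda(t')/\lambda(t)$ for $t\le t'$. So $w$ is continuous, non-decreasing, and satisfies \eqref{e_slow} with $C_0=2$. For every $s\in[0,1)$, we have $w(t)\ge\min\{v(s),v(0)\lambda(t)/\lambda(s)\}$; hence $w$ is unbounded. It remains to apply part (i) to $w$ and multiply the resulting embedding by a small positive constant. \qed

\begin{thebibliography}{99}

\bibitem{AD15}
E.~Abakumov and E.~Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. \textbf{47} (2015), 519--532; arXiv:1301.6216.

\bibitem{AD16}
E.~Abakumov and E.~Doubtsov, \emph{Growth of proper holomorphic maps and tropical power series}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 465--469.

\bibitem{AD18}
E.~Abakumov and E.~Doubtsov, \emph{Approximation by proper holomorphic maps and tropical power series}, Constr. Approx. \textbf{47} (2018), 321--338; statements are numbered as in arXiv:1510.01616.

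\bibitem{Al86}
A.~B. Aleksandrov, \emph{Proper holomorphic mappings from the ball to the polydisk}, Dokl. Akad. Nauk SSSR \textbf{286} (1986), 11--15.

\bibitem{Au97}
D.~Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem{BBT98}
K.~D. Bierstedt, J.~Bonet, and J.~Taskinen, \emph{Associated weights and spaces of holomorphic functions}, Studia Math. \textbf{127} (1998), 137--168.

\bibitem{Do96}
S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{Gl98}
J.~Globevnik, \emph{On Fatou--Bieberbach domains}, Math. Z. \textbf{229} (1998), 91--106.

\bibitem{Gl02}
J.~Globevnik, \emph{On growth of holomorphic embeddings into $\Cbb^2$}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{132} (2002), 879--889.

\bibitem{Ru80}
W.~Rudin, \emph{Function theory in the unit ball of $\Cbb^n$}, Springer-Verlag, New York, 1980.

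\bibitem{RW83}
J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{SD05}
R.~Sena-Dias, \emph{Estimated transversality and rational maps}, arXiv:math/0511716.

\bibitem{St72}
J.-L. Stehl\'e, \emph{Plongements du disque dans $\Cbb^2$}, S\'eminaire Pierre Lelong (Analyse), 1970--1971, Lecture Notes in Math., vol.~275, Springer, Berlin, 1972, pp.~119--130.

\bibitem{St97}
B.~Stens{\o}nes, \emph{Fatou--Bieberbach domains with $C^\infty$-smooth boundary}, Ann. of Math. (2) \textbf{145} (1997), 365--377.

\end{thebibliography}

\end{document}
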